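\documentclass[reqno]{amsart}
\usepackage{amssymb, amsmath, enumitem}

\renewcommand{\baselinestretch}{1.1}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Cl}{\mathrm{Cl}}
\newcommand{\Rot}{\mathrm{Rot}}
\newcommand{\Refl}{\mathrm{Refl}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\mfa}{\mathfrak{a}}
\newcommand{\mfb}{\mathfrak{b}}
\newcommand{\mfr}{\mathfrak{r}}
\newcommand{\Mod}[1]{\ (\mathrm{mod}\ #1)}
\newcommand{\slzeta}{\zeta_L^{\mathrm{SL}}(s)}
\newcommand{\glzeta}{\zeta_L^{\mathrm{GL}}(s)}

\begin{document}

\title[Subform zeta functions of binary quadratic forms]{A short proof of the formulas for the subform zeta functions of binary quadratic forms}
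\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper, we give a short and self-contained proof of the formulas of Kim, Lee and Lee for the Dirichlet series counting (proper) isometry classes of sublattices of a positive definite binary lattice of fundamental discriminant. We count the lattices in the quadratic field up to homothety, and only afterwards embed them in the given lattice. The proper case then reduces to one M\"obius inversion, and the contribution of the reflections reduces to counting factorizations of an integer into two coprime factors.
\end{abstract}
\maketitle

\section{Introduction}

Several Dirichlet series count the sublattices of a planar lattice with regard to their geometry. Bernstein, Sloane and Wright \cite{BSW} and Rutherford \cite{Rut} counted sublattices modulo the finitely many symmetries of the parent lattice. Baake, Scharlau and Zeiner \cite{BSZ} counted those similar to the parent lattice. Kim, Lee and Lee \cite{KLL} introduced the series counting sublattices up to arbitrary (proper) isometries, and determined them for positive definite binary lattices of fundamental discriminant. They later treated proper classes in a hyperbolic plane by a different method \cite{KLL2}.

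The purpose of this article is to give a simpler proof of the two main formulas of \cite{KLL}, for every negative fundamental discriminant.

\subsection{Main results}

Let $L$ be a binary $\Z$-lattice with positive definite quadratic form $Q_L=ax^2+bxy+cy^2$, where $a,b,c\in\Z$. We assume throughout that $D=b^2-4ac$ is the discriminant of a field $F=\Q(\sqrt d)$, with $d<0$ square-free. Let $a_m^+(L)$ (resp.\ $a_m(L)$) be the number of sublattices of index $m$ in $L$ up to proper isometry (resp.\ isometry) of the space $V=\Q L$, and put
\[
\slzeta=\sum_{m=1}^\infty a_m^+(L)m^{-s}\qquad\text{and}\qquad \glzeta=\sum_{m=1}^\infty a_m(L)m^{-s}.
\]
We write $R$, $\Cl_F$ and $\zeta_F(s)$ for the ring of integers, the class group and the Dedekind zeta function of $F$, and we set $w=|R^\times|$. The series $\zeta_{\Z^2}(s)=\zeta(s)\zeta(s-1)$ counts all subgroups of finite index in $\Z^2$. Inclusions of nonzero fractional ideals are denoted by $\le$.

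\begin{thm}[{\cite[Theorem 1.1]{KLL}}]\label{thm:sl}
We have
\[
\slzeta=\frac{2}{w}\frac{\zeta_{\Z^2}(s)}{\zeta_F(s)}\sum_{n=1}^\infty\frac{\#\{[J]: J\le R,\ N(J)=n\}}{n^s}+\frac{w-2}{w}\,\zeta_F(s)\prod_{p\ \mathrm{split}}(1-p^{-s}).
\]
\end{thm}

The second formula involves the ideal $I=\Z a+\Z\frac{b-\sqrt D}{2}$ attached to $L$. Let
\[
S_n=\{[J]\in\Cl_F: J\le I,\ |I:J|=n\},
\]
and let a bar denote complex conjugation. For a subset $C\subseteq\Cl_F$, put
\[
\cL_C(s)=\sum_{n=1}^\infty\frac{\#(S_n\cap C)}{n^s}\qquad\text{and}\qquad \cE(s)=\sum_{n=1}^\infty\frac{\#(S_n\setminus\overline{S_n})}{n^s}.
\]
Let $A=\{g\in\Cl_F:\overline g=g\}$, and let $A_0\subseteq A$ be the subgroup generated by the classes of the ramified prime ideals of odd norm. Finally, put $t=2^{-s}$ and
\[
P(s)=\frac{\zeta(s)^2}{\zeta(2s)\prod_{p\mid D}(1+p^{-s})}=\zeta(s)\prod_{p\nmid D}(1+p^{-s}).
\]

\begin{thm}[{\cite[Theorems 1.3 and 5.9, Proposition 5.12]{KLL}}]\label{thm:gl}
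We have $\glzeta=\Rot_L(s)+\Refl_L(s)$, where
\[
\Rot_L(s)=\frac12\slzeta+\frac{\zeta_{\Z^2}(s)}{2\zeta_F(s)}\cE(s)
\]
and
\[
\Refl_L(s)=\frac{P(s)}{2}\cdot
\begin{cases}
(1-t+2t^2)\cL_A(s)&\text{if } d\equiv1\Mod4,\\
(1+t)\cL_A(s)&\text{if } d\equiv2\Mod4,\\
(1+t+2t^2)\cL_{A_0}(s)+(1-t)\cL_{A\setminus A_0}(s)&\text{if } d\equiv3\Mod4,\ d\ne-1,\\
(1+t^2)\cL_A(s)&\text{if } d=-1.
\end{cases}
\]
\end{thm}

We have collected terms in $\Refl_L(s)$; Remark \ref{rmk:compare} recovers the expressions printed in \cite{KLL}. Remark \ref{rmk:terms} shows that $\Rot_L(s)$ and $\Refl_L(s)$ are, separately, the sums of the rotational terms and of the reflection terms defined there.

\subsection{Organization and methodology}

The proof in \cite{KLL} writes each zeta function as a sum, over isometries $\rho$ of $V$, of weighted counts of $\rho$-invariant sublattices. This leads to two linear systems indexed by ideal classes. The first is solved with class group characters and Hecke $L$-functions. The second rests on a classification of the ideals with an orthogonal basis, and its solution is verified in five cases. The reflections for $D=-3,-4$ need a further argument.

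None of these steps is needed here. In Section \ref{sec:prelim}, we attach an ideal class and a positive integer to each homothety class of lattices in $F$, and observe that they determine the indices at which the class occurs in $L$. What remains is a count that does not involve $L$. We count all homothety classes in Section \ref{sec:sl}, which gives Theorem \ref{thm:sl} and, in Section \ref{sec:rot}, the term $\Rot_L(s)$. In Section \ref{sec:refl}, we list the self-conjugate classes and obtain $\Refl_L(s)$ from a single formula \eqref{eqn:uniform}, valid for all $D$.

The ingredients are known. The passage from a lattice $K$ to the ideal $RK$, the use of Hilbert's Theorem 90, and the distinction between rectangular and centered lattices all appear in \cite{KLL}. Homothety classes are the elements of the class groups of the orders of $F$, a standard viewpoint in the study of isogenies (see, e.g., \cite{RS}). In that language, Proposition \ref{prop:H} is a form of the class number formula for orders \cite[Theorem 7.24]{Cox}. We prove it by a M\"obius inversion of the kind used for Solomon's zeta functions \cite{Sol, Lyn}. Lemmas \ref{lem:two} and \ref{lem:list} are lattice versions of Gauss's count of ambiguous classes \cite[Arts.\ 257--258]{Gauss}, and Lemma \ref{lem:norm} is classical. Our contribution is the reduction of both theorems to these counts, which we prove in full.

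\section{Preliminaries}\label{sec:prelim}

\subsection{Notation and terminology}

We assume only the following textbook facts about $F$.
\begin{itemize}[leftmargin=*]
\item Fractional ideals factor uniquely into prime ideals, their norm is multiplicative, and $J\overline J=N(J)R$. The ramified primes are those dividing $D$.
\item We have $w=2$ unless $R$ is $\Z[\sqrt{-1}]$ or $\Z[\frac{1+\sqrt{-3}}2]$. These two rings have class number one, and each is generated as a ring by any of its units other than $\pm1$.
\item (Hilbert's Theorem 90) The map $\lambda\mapsto\lambda/\overline\lambda$ is a bijection from $F^\times/\Q^\times$ onto the group of elements of norm $1$.
\end{itemize}
All identities between Dirichlet series may be read formally or for $\Re(s)>2$.

From now on, a \emph{lattice} is a free $\Z$-submodule $K\subset F$ of rank two. Its \emph{shape} is its homothety class $\xi=\{\lambda K:\lambda\in F^\times\}$. The two invariants
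\[
\pi(K)=[RK]\in\Cl_F\qquad\text{and}\qquad f(K)=|RK:K|\in\N
\]
depend only on $\xi$, so we also write them as $\pi(\xi)$ and $f(\xi)$. Conjugation acts on shapes, with $\pi(\overline\xi)=\overline{\pi(\xi)}$ and $f(\overline\xi)=f(\xi)$. We call $\xi$ \emph{ambiguous} if $\overline\xi=\xi$.

\subsection{From sublattices to shapes}

We have $N\big(xa+y\frac{b-\sqrt D}2\big)=aQ_L(x,y)$, and scaling a quadratic form does not change its isometries. We may therefore identify $L$ with $I$, and $V$ with $F$ equipped with the norm form. An isometry of $F$ extends to the Euclidean plane $\C$. Hence the proper isometries are the maps $z\mapsto\lambda z$ and the improper ones are the maps $z\mapsto\lambda\overline z$, where $\lambda\in F$ and $N(\lambda)=1$.

Let $X_m$ be the set of shapes of the sublattices of index $m$ in $I$, and let $b_m$ be the number of ambiguous shapes in $X_m$.

\begin{prop}\label{prop:shapes}
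Let $m\in\N$.
\begin{enumerate}[leftmargin=*, label={\rm(\arabic*)}]
\item We have $a_m^+(L)=\#X_m$ and $2a_m(L)=\#X_m+\#(X_m\setminus\overline{X_m})+b_m$.
\item A shape $\xi$ lies in $X_m$ if and only if $m=f(\xi)n$ for some $n\in\N$ with $\pi(\xi)\in S_n$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) Let $K$ and $K'$ have index $m$ in $I$. Then $K$, $\overline K$ and $K'$ have the same covolume, so either of the relations $K'=\lambda K$ and $K'=\lambda\overline K$ forces $N(\lambda)=1$. Thus $K$ and $K'$ are properly isometric exactly when their shapes are equal, and isometric exactly when their shapes are equal or conjugate. The first formula follows. Moreover, each isometry class corresponds to a pair of distinct conjugate shapes in $X_m$, or to one shape in $X_m\setminus\overline{X_m}$, or to one ambiguous shape in $X_m$. In each case it contributes $2$ to the right hand side of the second formula.

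(2) Let $K\in\xi$. As $I$ is an ideal, $K\subseteq I$ if and only if $RK\le I$, and then $|I:K|=f(\xi)\,|I:RK|$. When $K$ runs through $\xi$, the ideal $RK$ runs through the whole class $\pi(\xi)$.
\end{proof}

\section{Counting proper isometry classes}\label{sec:sl}

We first count the shapes lying over a given ideal class.

\begin{prop}\label{prop:H}
For every $g\in\Cl_F$, we have
\[
\sum_{\pi(\xi)=g}f(\xi)^{-s}=H(s),\qquad\text{where}\quad H(s):=\frac2w\frac{\zeta_{\Z^2}(s)}{\zeta_F(s)}+\frac{w-2}{w}.
\]
\end{prop}

\begin{proof}
Fix $J\in g$, and let $\mu$ be the M\"obius function on the ideals of $R$. A lattice $K\subseteq J$ has $RK=\mfb J$ for some $\mfb\le R$, and $K\subseteq\mfa J$ if and only if $\mfa\mid\mfb$. Since $\sum_{\mfa\mid\mfb}\mu(\mfa)$ is $1$ for $\mfb=R$ and $0$ otherwise,
\[
\sum_{RK=J}|J:K|^{-s}=\sum_{\mfa\le R}\mu(\mfa)\sum_{K\subseteq\mfa J}|J:K|^{-s}=\sum_{\mfa\le R}\frac{\mu(\mfa)}{N(\mfa)^s}\,\zeta_{\Z^2}(s)=\frac{\zeta_{\Z^2}(s)}{\zeta_F(s)}.
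\]
As $\lambda J=J$ only for $\lambda\in R^\times$, the shapes with $\pi(\xi)=g$ correspond to the $R^\times$-orbits on $\{K:RK=J\}$. One orbit is $\{J\}$. Every other orbit has $w/2$ elements, because a lattice stable under a unit other than $\pm1$ is an $R$-module. The required sum is therefore $1+\frac2w\big(\zeta_{\Z^2}(s)/\zeta_F(s)-1\big)=H(s)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sl}]
By Propositions \ref{prop:shapes} and \ref{prop:H},
\begin{equation}\label{eqn:sl}
\slzeta=\sum_{n=1}^\infty n^{-s}\sum_{g\in S_n}\ \sum_{\pi(\xi)=g}f(\xi)^{-s}=H(s)\sum_{n=1}^\infty\frac{\#S_n}{n^s}.
\end{equation}
Multiplication by $I$ shows that $\#S_n=\#\{[J]:J\le R,\ N(J)=n\}$, so the first summand of $H(s)$ gives the first term of the theorem. The second summand vanishes unless $w>2$. In that case $\Cl_F$ is trivial, and $\sum_n\#S_n\,n^{-s}$ is the sum of $n^{-s}$ over the integers $n$ that are norms of ideals. Its Euler factors are those of $\zeta_F(s)$, except that a split prime contributes $(1-p^{-s})^{-1}$ in place of $(1-p^{-s})^{-2}$. It thus equals $\zeta_F(s)\prod_{p\ \mathrm{split}}(1-p^{-s})$, which gives the second term.
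\end{proof}

\section{Counting isometry classes -- the rotational part}\label{sec:rot}

The same count gives all of $\glzeta$ except the contribution of the numbers $b_m$.

\begin{prop}\label{prop:rot}
With $\Rot_L(s)$ as in Theorem \ref{thm:gl}, we have
\[
\glzeta=\Rot_L(s)+\frac12\sum_{m=1}^\infty b_mm^{-s}.
\]
\end{prop}

\begin{proof}
Apply Proposition \ref{prop:shapes} (2) to $\xi$ and to $\overline\xi$. It shows that $\xi\in X_m\setminus\overline{X_m}$ if and only if $m=f(\xi)n$ with $\pi(\xi)\in S_n\setminus\overline{S_n}$. Summing as in \eqref{eqn:sl}, we get
\[
\sum_{m=1}^\infty\frac{\#(X_m\setminus\overline{X_m})}{m^s}=H(s)\cE(s)=\frac{\zeta_{\Z^2}(s)}{\zeta_F(s)}\cE(s).
\]
The last equality holds because either $w=2$, or $\Cl_F$ is trivial and $\cE(s)=0$. Now use Proposition \ref{prop:shapes} (1).
\end{proof}

\begin{rmk}\label{rmk:terms}
In \cite{KLL}, the sums of the rotational and of the reflection terms are, by definition,
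\[
\sum_{K\subseteq L}\frac{|O^{\pm}(K)|\cdot|L:K|^{-s}}{\#\{\sigma\in O(V):\sigma K\subseteq L\}},
\]
where $O^+(K)$ and $O^-(K)$ are the sets of proper and improper elements of the isometry group $O(K)$. The denominator is $|O(K)|$ times the number of sublattices of $L$ isometric to $K$. So the class of $K$ has weights $|O^\pm(K)|/|O(K)|$ in the two sums. These weights add up to $1$, and the second is $\frac12$ if the shape of $K$ is ambiguous and $0$ otherwise. Hence the two sums are exactly the two summands in Proposition \ref{prop:rot}.
\end{rmk}

\section{Counting isometry classes -- the reflection part}\label{sec:refl}

It remains to count the ambiguous shapes. We call a lattice $K$ \emph{real} if $\overline K=K$. The shape of a real lattice is ambiguous, and we begin with a converse.

\subsection{Real lattices}

\begin{lem}\label{lem:two}
Up to rational multiples, each ambiguous shape contains exactly two real lattices.
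\end{lem}

\begin{proof}
Let $\overline K=\alpha K$, so that $N(\alpha)=1$. The stabilizer $U$ of $K$ in $F^\times$ satisfies $\{\pm1\}\subseteq U\subseteq R^\times$. The lattice $\lambda K$ is real if and only if $\lambda/\overline\lambda\in\alpha U$. By Hilbert's Theorem 90, this holds for exactly $|U|$ elements $\lambda\in F^\times/\Q^\times$. Two elements give the same lattice up to a rational multiple if and only if they lie in the same coset of $U\Q^\times/\Q^\times$, and this group has order $|U|/2$.
\end{proof}

We call a pair $(u,v)$ of coprime positive integers \emph{admissible} if $uv=|d|k^2$ for some $k\in\N$. Such a pair defines two real lattices,
\[
M_{u,v}=\Z u+\Z k\sqrt d\qquad\text{and}\qquad M'_{u,v}=\Z\,2u+\Z(u+k\sqrt d).
\]

\begin{lem}\label{lem:list}
Each real lattice is a rational multiple of exactly one of the lattices $M_{u,v}$ and $M'_{u,v}$.
\end{lem}

\begin{proof}
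Let $K$ be real. Write $K\cap\Q=\Z x$ and $K\cap\Q\sqrt d=\Z y\sqrt d$ with $x,y\in\Q_{>0}$, and put $K_0=\Z x+\Z y\sqrt d$. The identity $2z=(z+\overline z)+(z-\overline z)$ gives $2K\subseteq K_0$. Since $K$ contains neither $x/2$ nor $y\sqrt d/2$, it equals $K_0$ or $K_0+\Z\frac{x+y\sqrt d}2$. Hence the index $|K:K_0|\in\{1,2\}$ and the ratio $y/x$ classify real lattices up to rational multiples.

For $M_{u,v}$ and $M'_{u,v}$ the index is $1$ and $2$, respectively, and the ratio is $k/u$. So it suffices to show that each $\theta\in\Q_{>0}$ equals $k/u$ for exactly one admissible pair. The condition $k/u=\theta$ says that $v/u$ is the fraction $|d|\theta^2$ in lowest terms, which determines $(u,v)$. This pair satisfies $uv=|d|(u\theta)^2$, and $u\theta$ is an integer because $d$ is square-free, so the pair is admissible.
\end{proof}

For a square-free positive divisor $e$ of $D$, let $\mfr_e$ be the product of the prime ideals above the primes dividing $e$. It is real and has norm $e$. In a real fractional ideal, the two primes above a split prime have equal exponents. The real fractional ideals are therefore the ideals $q\mfr_e$ with $q\in\Q_{>0}$, and $e$ is the square-free part of the norm $q^2e$. If $K$ is a real lattice and $RK=q\mfr_e$, we say that $K$ has \emph{type} $e$; then $\pi(K)=[\mfr_e]$. Both the type and $f(K)$ can be read off from the following lemma.

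\begin{lem}\label{lem:norm}
For a lattice $K=\Z\alpha+\Z\beta\subseteq R$, the norm $N(RK)$ is the greatest common divisor $h$ of the coefficients of the form $N(x\alpha+y\beta)$.
\end{lem}

\begin{proof}
The ideal $N(RK)R=RK\cdot\overline{RK}$ is generated by $\alpha\overline\alpha$, $\alpha\overline\beta$, $\overline\alpha\beta$ and $\beta\overline\beta$. It contains the three coefficients, and hence $h$. It is contained in $hR$, because $\alpha\overline\beta/h$ has integral trace and norm, and so lies in $R$ together with its conjugate.
\end{proof}

\subsection{Summing over the real lattices}

\begin{prop}\label{prop:real}
Let $e$ be a square-free positive divisor of $D$. The sum of $f(K)^{-s}$ over the real lattices $K$ of type $e$, taken up to rational multiples, equals $c_eP(s)$, where
\[
c_e=\begin{cases}
1-t+2t^2&\text{if } d\equiv1\Mod4,\\
1+t&\text{if } d\equiv2\Mod4,\\
1+t+2t^2&\text{if } d\equiv3\Mod4\text{ and $e$ is odd},\\
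1-t&\text{if } d\equiv3\Mod4\text{ and $e$ is even}.
\end{cases}
\]
\end{prop}

\begin{proof}
By Lemma \ref{lem:list}, we may sum over the lattices $M=M_{u,v}$ and $M'=M'_{u,v}$. Their indices in $R$ are $\kappa uk$ and $2\kappa uk$, where $\kappa=|R:\Z[\sqrt d]|$ is $2$ if $d\equiv1\Mod4$ and $1$ otherwise. Their norm forms are
\[
u(ux^2+vy^2)\qquad\text{and}\qquad u\big(4ux^2+4uxy+(u+v)y^2\big).
\]
Put $\delta=\gcd(4,u+v)$. As $\gcd(u,v)=1$, Lemma \ref{lem:norm} gives
\[
N(RM)=u,\qquad f(M)=\kappa k,\qquad N(RM')=\delta u,\qquad f(M')=2\kappa k/\delta.
\]
If $dk$ is even, then exactly one of $u$ and $v$ is even, so $\delta=1$. If $dk$ is odd, then $uv\equiv-d\Mod4$, so $\delta=4$ for $d\equiv1\Mod4$ and $\delta=2$ for $d\equiv3\Mod4$. Writing $u_0$ for the square-free part of $u$, we obtain the following values of $(\text{type},f)$:
\[
\begin{array}{c|ccc}
 & M & M',\ k\text{ even} & M',\ k\text{ odd}\\ \hline
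d\equiv1\Mod4 & (u_0,2k) & (u_0,4k) & (u_0,k)\\
d\equiv2\Mod4 & (u_0,k) & (u_0,2k) & (u_0,2k)\\
d\equiv3\Mod4 & (u_0,k) & (u_0,2k) & (2u_0,k)
\end{array}
\]

An admissible pair with given $k$ arises by assigning each prime power in the factorization of $|d|k^2$ either to $u$ or to $v$. The primes with odd exponent are those dividing $d$. Thus $u_0$ can be any positive divisor of $d$, and it prescribes the assignment of exactly these primes. For fixed $u_0$ and $k$, there are therefore $2^{\#\{p\,:\,p\mid k,\ p\nmid d\}}$ pairs. Summing $k^{-s}$ over the pairs with fixed $u_0$ gives
\[
T:=\prod_{p\mid d}\frac1{1-p^{-s}}\prod_{p\nmid d}\frac{1+p^{-s}}{1-p^{-s}}=\begin{cases}P(s)&\text{if } d\equiv1,2\Mod4,\\(1+t)P(s)&\text{if } d\equiv3\Mod4.\end{cases}
\]
When $d$ is odd, removing the Euler factor at $2$ shows that the odd $k$ contribute $\frac{1-t}{1+t}T$, so the even $k$ contribute $\frac{2t}{1+t}T$.

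We now add along the rows of the table. The first row gives
\[
\Big(t+t^2\cdot\frac{2t}{1+t}+\frac{1-t}{1+t}\Big)T=(1-t+2t^2)P(s),
\]
and the second gives $(1+t)P(s)$. The third gives $\big(1+t\cdot\frac{2t}{1+t}\big)T=(1+t+2t^2)P(s)$ for the odd type $u_0$, and $\frac{1-t}{1+t}T=(1-t)P(s)$ for the even type $2u_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:gl}]
By Proposition \ref{prop:shapes} (2), followed by Lemma \ref{lem:two} and Proposition \ref{prop:real},
\begin{equation}\label{eqn:uniform}
\frac12\sum_{m=1}^\infty b_mm^{-s}=\frac12\sum_{\overline\xi=\xi}f(\xi)^{-s}\cL_{\{\pi(\xi)\}}(s)=\frac{P(s)}4\sum_e c_e\,\cL_{\{[\mfr_e]\}}(s),
\end{equation}
where $e$ runs over the square-free positive divisors of $D$. In view of Proposition \ref{prop:rot}, we only have to identify \eqref{eqn:uniform} with $\Refl_L(s)$.

An ideal class in $A$ is itself an ambiguous shape, and its real members have the form $q\mfr_e$. By Lemma \ref{lem:two}, the map $e\mapsto[\mfr_e]$ is therefore two-to-one onto $A$. This settles the cases $d\equiv1,2\Mod4$, where $c_e$ does not depend on $e$. If $d=-1$, then $A$ is trivial and $c_1+c_2=2(1+t^2)$, as required.

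Finally, let $d\equiv3\Mod4$ with $d\neq-1$. For odd $e$, the odd divisors $e$ and $|d|/e$ are distinct, and they have the same image because $\mfr_e\mfr_{|d|/e}=\sqrt dR$ and $\mfr_e^2=eR$. Hence each class in $A_0=\{[\mfr_e]:e\text{ odd}\}$ has two odd preimages, and each class in $A\setminus A_0$ has two even ones. This gives the remaining case.
\end{proof}

\begin{rmk}\label{rmk:compare}
Let $A'$ be the subgroup of $\Cl_F$ generated by the classes of all ramified prime ideals. For $d\ne-1,-3$, \cite[Theorem 5.9]{KLL} expresses $\Refl_L(s)$ as
\[
\frac{P(s)}2(1-t+2t^2)\cL_A(s)+P(s)\cdot\begin{cases}0&\text{if } d\equiv1\Mod4,\\(t-t^2)\cL_{A'}(s)&\text{if } d\equiv2\Mod4,\\ t\cL_{A_0}(s)-t^2\cL_{A'\setminus A_0}(s)&\text{if } d\equiv3\Mod4.\end{cases}
\]
The proof above shows that $A'=A$, so this agrees with Theorem \ref{thm:gl}. For $d=-1,-3$, we found in Section \ref{sec:sl} that $\cL_A(s)=\zeta_F(s)\prod_{p\ \mathrm{split}}(1-p^{-s})$. Comparing Euler factors gives $P(s)\cL_A(s)=\zeta(s)^2\prod_{p\ \mathrm{split}}(1+p^{-s})$, which turns our formula into that of \cite[Proposition 5.12]{KLL}.
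\end{rmk}

\end{document}
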